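# A Dirichlet principle for the curvature of families of Bergman spaces, and the flat case of Berndtsson's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu Wang computed the curvature of the Bergman spaces of a family of strongly pseudoconvex domains, twisted by a flat or relatively positive line bundle. We prove an exact variational formula for this curvature, valid for arbitrary smoothly bounded fibres and arbitrary Hermitian holomorphic vector bundles. It gives Nakano positivity with no regularity hypothesis on the $\bar\partial$-Neumann problem. It also gives a remainder term in Berndtsson's inequality that survives when the domain and the weight are not smooth. Using this term, we classify the flat families of bounded pseudoconvex domains with no boundary regularity.

## 1. Introduction

Let $\pi:X\to B$ be a holomorphic submersion onto a ball in $\mathbb C^m$, with $n$-dimensional fibres $X_t$. We call $D=\{\rho<0\}\subset X$ a *smooth family* if:

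- $\rho$ is smooth and $\pi$ is proper on $\overline D=\{\rho\le0\}$;
- $d(\rho|_{X_t})\ne0$ on $\partial D$;
- near $\overline D$ there is a closed real $(1,1)$-form $\omega$ that is positive on the fibres.

Put $D_t=D\cap X_t$. We call $D$ a *Wang family* if each $\rho|_{X_t}$ is strictly plurisubharmonic (psh) near $\overline D_t$. This is the setting of [W], and there one may take $\omega=i\partial\bar\partial\rho$.

Let $(E,h)$ be a Hermitian holomorphic vector bundle on $X$. Let $H_t$ be the space of $L^2$ holomorphic sections of $K_{X_t}\otimes E$ on $D_t$. For $\mathbf u=(u_1,\dots,u_m)$, write $\Theta(\mathbf u)=\sum(\Theta_{j\bar k}u_j,u_k)$ for the Nakano curvature form of $H=\{H_t\}$. It is defined in §2.

### Previous results

The product case is due to Berndtsson [B1, B2]. For compact fibres see [B2, B3, LY, V], and for one-dimensional fibres see [MY]. For varying domains, the best results I know are the following.

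- **Wang** [W, Theorem 2.11] gives a curvature formula for Wang families when $E$ is a flat or relatively positive line bundle, and deduces Nakano semipositivity. He also shows that flatness of $H$ is equivalent to triviality of $D$ when $D$ is Stein, $E$ is flat and $K_{X/B}\otimes E$ is fibrewise trivial.
- **Upadrashta** [U] treats line bundles and weakly pseudoconvex fibres, assuming that $H$ is an "iBLS field". His positivity theorem requires compactness or global regularity of a $\bar\partial$-Neumann operator. His exact formulas for the second fundamental form also require global regularity, and he notes that positivity is difficult to read from them.
- **Qin** [Q] treats trivial vector bundles with arbitrary metrics on Wang families in $\mathbb C^{m+n}$. He proves positivity when $\rho$ is psh and strict positivity when $\rho$ is strictly psh. He states a flatness criterion for psh $\rho$ and $n\ge2$.
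- **Xu and Yang** [XY] prove a converse to Berndtsson's theorem by letting the weight vary.
- **Koike and Takakura** [KT, §2.1] obtain triviality from pluriharmonic variation of the logarithm of the Bergman kernel, with no boundary regularity. Their fibres are unweighted simply connected planar domains.

### The main theorem

Use coordinates $(x^a)=(t^j,z^\lambda)$ and the summation convention. Put $F=K_X\otimes E$, identified on the fibres with $K_{X_t}\otimes E$. We identify sections of $F$ with their $E$-valued coefficients and write $\langle\cdot,\cdot\rangle$ for $h$. Integrals over $D_t$ use Lebesgue measure in $z$, and integrals over $\partial D_t$ use $dS/|\operatorname{grad}_z\rho|$. The integrals below do not depend on the coordinates.

Let $\nabla$ be the Chern connection of $E$, and put $R_{a\bar b}=[\nabla_a,\bar\partial_b]$.

A *lift* of $\mathbf u$ is a smooth section $\xi=\partial_a\otimes\xi^a$ of $T^{1,0}X\otimes F$ over $\overline D_t$ such that
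$$\xi^j=u_j\quad(1\le j\le m),\qquad \rho_a\xi^a=0\ \text{ on }\partial D_t .$$
Put $\operatorname{Lev}(\xi)=\rho_{a\bar b}\langle\xi^a,\xi^b\rangle$ and $R(\xi)=\langle R_{a\bar b}\xi^a,\xi^b\rangle$. The *energy* of $\xi$ is
$$\mathcal E(\xi)=\int_{\partial D_t}\operatorname{Lev}(\xi)+\int_{D_t}R(\xi)+\int_{D_t}|\bar\partial\xi|^2 .$$
Here $\bar\partial$ is taken along the fibre, and $|\bar\partial\xi|^2=\sum_{\lambda,\nu}|\bar\partial_\nu\xi^\lambda|^2$ at a point where $\omega_{\lambda\bar\nu}=\delta_{\lambda\nu}$.

**Theorem A.** *For every smooth family and every $(E,h)$,*
$$\Theta(\mathbf u)=\inf\{\mathcal E(\xi):\xi\text{ is a lift of }\mathbf u\}.$$
*For a Wang family the infimum is attained.*

No pseudoconvexity, curvature sign, closed range or global regularity is assumed. The right side contains no Bergman projection and no subtracted term, so positivity can be read off directly.

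**Corollary.** *Suppose that $\partial D$ is Levi pseudoconvex along $\partial D_t$ and that $E$ is Nakano semipositive along $D_t$. Then $\Theta\ge0$ at $t$.*

*Suppose also that $D_t$ is connected, and that either $\partial D$ is strictly pseudoconvex at one point of $\partial D_t$ or $E$ is Nakano positive at one point of $D_t$. Then $\Theta(\mathbf u)>0$ whenever $\mathbf u|_{D_t}\neq0$.*

The fibres may be, for example, worm domains, on which the Bergman projection does not preserve smoothness up to the boundary [Ch].

### Converse and rigidity for Wang families

On a Wang family there are smooth $(1,0)$-fields $V_j$ over $\partial/\partial t^j$ that are tangent to $\partial D$ and Levi-orthogonal to $T^{1,0}\partial D_t$ [W, Lemma 2.9]. Wang's geodesic curvature is $\theta_{j\bar k}=\rho_{a\bar b}V_j^a\overline{V_k^b}$.

**Theorem B.** *Let $D$ be a Wang family.*

*(a) For any $(E,h)$,*
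$$\Big|\Theta(\mathbf u)-\int_{\partial D_t}\theta_{j\bar k}\langle u_j,u_k\rangle\Big|\le C_t\|\mathbf u\|^2 .$$
*The form $\Theta$ is bounded below at $t$ if and only if $\partial D$ is Levi pseudoconvex along $\partial D_t$. It is bounded if and only if $\theta=0$ on $\partial D_t$.*

*(b) Let $E$ be Nakano semipositive. Then $\Theta\equiv0$ if and only if $(D,E,h)$ is trivial. This means that there is a biholomorphism $D\cong B\times D_0$ over $B$, extending to a diffeomorphism up to the boundary, under which $(E,h)$ is a pull-back from $D_0$.*

*(c) Let $m=1$ and $n\ge2$. Suppose the fibres are connected, $\partial D$ is Levi pseudoconvex, and $E$ is a semipositive line bundle. If $\Theta(u)=0$ at $t$ for one $u$ with $u|_{D_t}\ne0$, then $\Theta=0$ at $t$.*

*In particular, let $X=B\times\mathbb C^n$ and $h=e^{-\phi}$ in (c), and let $K_t(w)$ be the Bergman kernel on the diagonal. If $\log K_t(w)$ is harmonic in $t$ for a single point $w$ common to all fibres, then $(D,E,h)$ is trivial.*

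Part (a) detects pseudoconvexity from one fixed metric. Part (b) extends the flatness criteria of [W, Q] and does not assume that $D$ is pseudoconvex. (The arXiv statement of the criterion in [Q] concludes that $E$ is flat. A product with weight $|z|^2$ shows that "pull-back" is the correct conclusion.)

### Families with no regularity

Let $\mathbb B$ be the unit ball of $\mathbb C^n$. A *rough family* consists of a pseudoconvex open set $D\subset B\times\mathbb B$ with nonempty fibres, and a psh function $\phi$ on $D$ with $e^{-\phi_t}\in L^1_{\rm loc}(D_t)$ for every $t$. Here $\phi_t=\phi(t,\cdot)$.

Put $H_t=\mathcal O(D_t)\cap L^2(e^{-\phi_t})$. Let $k_w(t,\cdot)\in H_t$ represent evaluation at $w$, and put $K_t(w)=\|k_w\|_t^2$. The elements of $H_t$ have no common zero [H2, Theorem 4.4.4], so $K_t>0$.

**Theorem C.** *Let $(D,\phi)$ be a rough family with $m=1$, and let $U\subset B$ be open with $U\times\{w,p\}\subset D$. Fix $\lambda,\nu$ and put $q=(z^\lambda-p^\lambda)(z^\nu-p^\nu)$. Then the distribution $\bar\partial_tk_w$ is a function with $\|\bar\partial_tk_w\|_t\in L^2_{\rm loc}(U)$, and in the sense of distributions*
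$$\partial_t\bar\partial_tK_t(w)\ \ge\ \|\bar\partial_tk_w\|_t^2+\frac{|(qk_w,\bar\partial_tk_p)_t|^2}{44\,K_t(p)}. \tag{1}$$

Without the last term, (1) is the inequality behind Berndtsson's theorem [B1].

A *holomorphic section* of $H$ over $U$ is a holomorphic function on $D\cap\pi^{-1}(U)$ with locally bounded fibre norms. We call $H$ *flat* if there are unitary maps $I_t:\ell^2\to H_t$ under which holomorphic sections correspond exactly to holomorphic $\ell^2$-valued maps. For a Hermitian holomorphic Hilbert bundle over a ball, this is equivalent to zero curvature.

**Theorem D.** *For a rough family, with any $m$ and $n$, the following are equivalent.*

1. *$H$ is flat.*
2. *There are a complex $n$-manifold $\Omega$, a holomorphic line bundle $L$ on $\Omega$ with a metric given by psh weights, and an open holomorphic embedding $D\hookrightarrow B\times\Omega$ over $B$, such that:*
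   - *$(\mathcal O_D,e^{-\phi})$ is holomorphically isometric to the pull-back of $L$;*
   - *for each $t$, the set $\Omega\setminus D_t$ has measure zero, and every $L^2$ holomorphic section of $K_\Omega\otimes L$ on $D_t$ extends holomorphically to $\Omega$.*

So flat families are exactly the products with a removable set deleted. The removable set cannot be avoided: the unweighted bidisc minus $\{z=2t\}$ is flat, but its fibres are not all homeomorphic.

## 2. The curvature form

Fix $t_0\in B$. A *section at $t_0$* is a section $u$ of $F$, smooth on $\overline D$ over a neighbourhood of $t_0$, such that the $\bar\partial_\lambda u$ vanish to infinite order on $\overline D_{t_0}$. In §§2–3 we ignore terms vanishing to infinite order there. With this convention $\bar\partial_ku$ is well defined and is again a section at $t_0$.

This class contains all the smooth sections of [W], for which $\bar\partial_\lambda u\equiv0$. The larger class is convenient for weakly pseudoconvex fibres. If $X=B\times\mathbb C^n$ and $E$ is trivial, then every element of $H_{t_0}$ that is smooth on $\overline D_{t_0}$ is the value of a section at $t_0$: extend it smoothly in $z$ and take it constant in $t$. These elements are dense in $H_{t_0}$ when $D_{t_0}$ is pseudoconvex [Ca].

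Define $\operatorname{div}\xi=\nabla_a\xi^a$. This is a global section of $F$, because it is the $(1,0)$-covariant derivative of $\xi$ viewed as an $E$-valued $(n+m-1,0)$-form.

Since $\partial_a1_D=-\rho_a\delta(\rho)$, every smooth vector density $(Y^a)$ satisfies
$$\partial_j\int_{D_t}Y^j=\int_{D_t}\partial_aY^a-\int_{\partial D_t}\rho_aY^a. \tag{2}$$

Choose smooth $(1,0)$-fields $V_j$ over $\partial/\partial t^j$ that are tangent to $\partial D$. The lifts of $\mathbf u$ are the fields $V_j\otimes u_j+\eta$, where $\eta$ is a lift of $0$. Using local frames adapted to $\partial\rho$ and a partition of unity, we extend any lift to the nearby fibres, keeping both defining conditions.

Let $v$ be a section at $t_0$. Applying (2) to $Y^a=\langle\xi^a,v\rangle$ gives
$$\partial_j(u_j,v)-(u_j,\bar\partial_jv)=(\operatorname{div}\xi,v). \tag{3}$$

Write $\omega=i\omega_{a\bar b}\,dx^a\wedge d\bar x^b$, and put $\xi^\flat=\omega_{a\bar\lambda}\xi^a\,d\bar z^\lambda$. This is an $F$-valued $(0,1)$-form on the fibre. We normalise the $d\bar z^I$ to be orthonormal where $\omega_{\lambda\bar\nu}=\delta_{\lambda\nu}$. Integration by parts shows that $\eta\mapsto\eta^\flat$ is a bijection from the lifts of $0$ onto the forms in $\operatorname{Dom}\bar\partial^*$ that are smooth on $\overline D_{t_0}$, and that
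$$\bar\partial^*\eta^\flat=-\operatorname{div}\eta. \tag{4}$$

Let $P$ be the Bergman projection and $P^\perp=1-P$. As in [W], define
$$\nabla^H_ju=P\operatorname{div}(V_j\otimes u).$$
By (4), this does not depend on $V_j$, and $\nabla^H_ju_j=P\operatorname{div}\xi$ for every lift $\xi$. By (3), $\nabla^H$ is compatible with the metric.

Since $\nabla^H_ju$ need not be smooth, we define the curvature in weak form:
$$\Theta(\mathbf u)=(\nabla^H_j\bar\partial_ku_j,u_k)-\bar\partial_k\big[\partial_j(u_j,u_k)-(u_j,\bar\partial_ju_k)\big]+\|\nabla_j^Hu_j\|^2\quad\text{at }t_0. \tag{5}$$
For fibrewise holomorphic sections the bracket equals $(\nabla^H_ju_j,u_k)$. So whenever $\nabla^H$ preserves smooth sections, as it does for Wang families, (5) equals $([\nabla^H_j,\bar\partial_k]u_j,u_k)$. This is Wang's curvature.

## 3. Proof of Theorem A

**Proposition 1.** *For every lift $\xi$ of $\mathbf u$,*
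$$\mathcal E(\xi)=\Theta(\mathbf u)+\|P^\perp\operatorname{div}\xi\|^2+\|\bar\partial\xi^\flat\|^2. \tag{6}$$

The proof is the Morrey–Kohn–Hörmander computation, carried out on the total space. For compact fibres, the idea of choosing a representative that removes such error terms is Berndtsson's [B2, B3].

*Proof.* Put $g=\operatorname{div}\xi$, $Y^a=\langle\bar\partial_b\xi^a,\xi^b\rangle$ and $Z^b=\langle g,\xi^b\rangle$. Since $\nabla_a\bar\partial_b\xi^a=\bar\partial_bg+R_{a\bar b}\xi^a$, we have
$$\partial_aY^a-\bar\partial_bZ^b=R(\xi)+\langle\bar\partial_b\xi^a,\bar\partial_a\xi^b\rangle-|g|^2. \tag{7}$$

On $\partial D$ we have $\rho_{\bar b}Z^b=0$. Write $\rho_a\xi^a=\rho s$ with $s$ smooth. Then $\rho_a\bar\partial_b\xi^a=\rho_{\bar b}s-\rho_{a\bar b}\xi^a$ on $\partial D$. Pairing with $\xi^b$ gives $\rho_aY^a=-\operatorname{Lev}(\xi)$ there.

Because $\bar\partial_\lambda u_j=0$, we also have $Y^j=\langle\bar\partial_ku_j,u_k\rangle$ and
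$$\langle\bar\partial_b\xi^a,\bar\partial_a\xi^b\rangle=\langle\bar\partial_ku_j,\bar\partial_ju_k\rangle+\langle\bar\partial_\nu\xi^\lambda,\bar\partial_\lambda\xi^\nu\rangle .$$

Integrate (7) over the fibre, using (2) and its conjugate:
$$\partial_j(\bar\partial_ku_j,u_k)-(\bar\partial_ku_j,\bar\partial_ju_k)-\bar\partial_k(g,u_k)
=\int_{\partial D_t}\operatorname{Lev}(\xi)+\int_{D_t}\Big(R(\xi)+\langle\bar\partial_\nu\xi^\lambda,\bar\partial_\lambda\xi^\nu\rangle\Big)-\|g\|^2 .$$
By (3) and (5), the left side at $t_0$ is $\Theta(\mathbf u)-\|Pg\|^2$. Hence
$$\Theta(\mathbf u)=\int_{\partial D_t}\operatorname{Lev}(\xi)+\int_{D_t}\Big(R(\xi)+\langle\bar\partial_\nu\xi^\lambda,\bar\partial_\lambda\xi^\nu\rangle\Big)-\|P^\perp g\|^2. \tag{8}$$

Finally, $d\omega=0$ and $\bar\partial_\lambda\xi^j=0$. So at a point where $\omega_{\lambda\bar\nu}=\delta_{\lambda\nu}$,
$$|\bar\partial\xi^\flat|^2=\sum_{\lambda<\nu}|\bar\partial_\nu\xi^\lambda-\bar\partial_\lambda\xi^\nu|^2=|\bar\partial\xi|^2-\langle\bar\partial_\nu\xi^\lambda,\bar\partial_\lambda\xi^\nu\rangle .$$
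Substituting in (8) gives (6). ∎

For the special lifts $\xi=V_j\otimes u_j$, formula (8) recovers the formulas of [W, U, Q]. Allowing all lifts lets us make both error terms in (6) small at once.

*Proof of Theorem A.* By (6), $\Theta(\mathbf u)\le\mathcal E(\xi)$ for every lift. For the reverse inequality, fix a lift $\xi$ and $\varepsilon>0$, and put $g=\operatorname{div}\xi$.

The range of $\bar\partial^*$ is dense in $H_{t_0}^\perp$. Choose $\beta\in\operatorname{Dom}\bar\partial^*$ with $\|\bar\partial^*\beta-P^\perp g\|<\varepsilon$. Let $\Pi$ be the orthogonal projection of $L^2$ $(0,1)$-forms onto $\ker\bar\partial$. Since $\bar\partial^2=0$, we have $(\ker\bar\partial)^\perp\subset\ker\bar\partial^*$. Therefore
$$\alpha=\Pi\beta-(1-\Pi)\xi^\flat$$
lies in $\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$, and
$$\bar\partial^*\alpha=\bar\partial^*\beta,\qquad\bar\partial\alpha=-\bar\partial\xi^\flat .$$

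On any smoothly bounded relatively compact domain, the forms in $\operatorname{Dom}\bar\partial^*$ that are smooth up to the boundary are dense in $\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$ for the graph norm [H1, Proposition 2.1.1]. This is a local statement, valid for bundle-valued forms, and it needs no pseudoconvexity. So there is a lift $\eta$ of $0$ with $\eta^\flat$ within $\varepsilon$ of $\alpha$ in that norm. By (4) and (6),
$$\mathcal E(\xi+\eta)\le\Theta(\mathbf u)+5\varepsilon^2 .$$
This proves the formula.

On the fibre of a Wang family, the $\bar\partial$-Laplacian in degrees $\ge1$ has a bounded inverse $\mathcal N$, which preserves smoothness up to the boundary [H1, FK]. Take
$$\eta^\flat=\mathcal N\bar\partial g-\bar\partial^*\mathcal N\bar\partial\xi^\flat .$$
Then $\bar\partial^*\eta^\flat=P^\perp g$ and $\bar\partial\eta^\flat=-\bar\partial\xi^\flat$. So both error terms in (6) vanish for $\xi+\eta$. ∎

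*Proof of the Corollary.* All three terms of $\mathcal E$ are nonnegative, so $\Theta\ge0$. Under either strictness hypothesis, there are $c>0$ and a nonempty open subset $A$ of $\partial D_t$ or of $D_t$ such that
$$\mathcal E(\xi)\ge c\int_A\sum_j|u_j|^2$$
for all lifts $\xi$. The right side is positive by unique continuation. ∎

## 4. Proof of Theorem B

We use the following standard facts about a Wang family.

- Sections of $F$ holomorphic near $\overline D_t$ in $X_t$ generate $F$ on $\overline D_t$ and are dense in $H_t$. They extend holomorphically to a neighbourhood of $\overline D_t$ in $X$. (These are results of Cartan, Hörmander and Siu; see [W, Lemma 4.7].)
- The fibrewise Bergman projection preserves smoothness on $\overline D$ (Hamilton [Ha]; see [W, §4.1]).
- For each $x\in\partial D_t$ there is a function $f$, holomorphic near $\overline D_t$, with $f(x)=1$ and $|f|<1$ elsewhere on $\overline D_t$.

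Suppose $X=B\times\mathbb C^n$, $m=1$ and $h=e^{-\phi}$. Then $k_w$ is a smooth section, since it is the projection of $e^\phi$ times a radial bump function centred at $w$. For any smooth section $v$, applying $\bar\partial_t$ to $(v,k_w)=v(t,w)$ gives $(v,\nabla^Hk_w)=0$. Hence, as in [W, §5],
$$\nabla^Hk_w=0,\qquad \bar\partial_tK_t(w)=(\bar\partial_tk_w,k_w),\qquad \partial_t\bar\partial_tK_t(w)=\|\bar\partial_tk_w\|^2+\Theta(k_w). \tag{9}$$

### Part (a)

Put $\xi_0=V_j\otimes u_j$, using Wang's fields $V_j$. For a lift $\eta$ of $0$, Levi-orthogonality gives
$$\operatorname{Lev}(\xi_0+\eta)=\theta_{j\bar k}\langle u_j,u_k\rangle+\operatorname{Lev}(\eta)\quad\text{on }\partial D_t, \tag{10}$$
and $\operatorname{Lev}(\eta)>0$ wherever $\eta\neq0$. Likewise, $\partial D$ is Levi pseudoconvex at a point exactly when $\theta\ge0$ there.

Since $\bar\partial\xi_0=\bar\partial V_j\otimes u_j$, we have
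$$\mathcal E(\xi_0)=\int_{\partial D_t}\theta_{j\bar k}\langle u_j,u_k\rangle+O(\|\mathbf u\|^2).$$

By (4), (6) and the boundedness of $\mathcal N$,
$$\mathcal E(\eta)=\|\bar\partial^*\eta^\flat\|^2+\|\bar\partial\eta^\flat\|^2\ge c\|\eta\|^2 .$$
The definition of $\mathcal E$ then gives $\|\bar\partial\eta\|^2\le\mathcal E(\eta)+C\|\eta\|^2\le C'\mathcal E(\eta)$. By (10), the cross term in $\mathcal E(\xi_0+\eta)$ has no boundary part. Therefore
$$\mathcal E(\xi_0+\eta)\ge\mathcal E(\xi_0)+\mathcal E(\eta)-C\|\mathbf u\|\,\mathcal E(\eta)^{1/2}\ge\mathcal E(\xi_0)-C''\|\mathbf u\|^2 .$$
Theorem A now gives the estimate in (a), and with it both "if" statements.

For the converses, suppose $\kappa=\theta_{j\bar k}(x)c_j\bar c_k\neq0$ for some $x\in\partial D_t$ and $(c_j)\in\mathbb C^m$. Take a peak function $f$ at $x$ and a section $s$, holomorphic near $\overline D_t$, with $s(x)\ne0$. Put
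$$u_j=c_jf^Ns,\qquad M_N=\int_{\partial D_t}|f^Ns|^2 .$$
Then $M_N^{1/N}\to1$, and the boundary measures $|f^Ns|^2/M_N$ concentrate at $x$.

Let $(y,r)$ be collar coordinates, with $y\in\partial D_t$ and $r\ge0$. By Hopf's lemma, $|f(y,r)|\le e^{-\delta r}|f(y,0)|$ near $x$ for some $\delta>0$. Away from $x$, $|f|$ is bounded by a constant less than $1$. Hence $\|f^Ns\|^2=O(M_N/N)$.

It follows that $\Theta(\mathbf u)/M_N\to\kappa$. So $\Theta(\mathbf u)/\|\mathbf u\|^2\to\pm\infty$, with the sign of $\kappa$. This proves both converses.

### Part (b)

If $(D,E,h)$ is trivial, then $\Theta\geq0$ by the Corollary. In product coordinates the lift $\partial_j\otimes u_j$ has zero energy, so $\Theta=0$.

Conversely, suppose $\Theta\equiv0$. By (a), $\theta=0$, so all three terms of $\mathcal E$ are nonnegative.

*Construction of fibrewise holomorphic fields.* Fix $t$ and $j$. For $u$ holomorphic near $\overline D_t$, let $\xi_u$ be a minimising lift of the tuple with $u$ in place $j$ and zeros elsewhere. Its energy is zero. So $\xi_u$ is holomorphic, $R(\xi_u)=0$, and by (10) $\xi_u=V_j\otimes u$ on $\partial D_t$.

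For two such sections, $\xi_u^a\otimes v=u\otimes\xi_v^a$ on $\partial D_t$, and hence on $D_t$. Near any point we can choose $v$ without zeros. It follows that $\xi_u=W_j\otimes u$ for all $u$, where $W_j$ is a holomorphic section of $T^{1,0}X|_{D_t}$. It lies over $\partial/\partial t^j$, is smooth on $\overline D_t$, and equals $V_j$ on the boundary.

Let $\vartheta$ be the formal adjoint of $\bar\partial$ for some smooth metric on $X$. Then $W_j$ solves the Dirichlet problem
$$\vartheta\bar\partial W=0,\qquad W|_{\partial D_t}=V_j .$$
This problem is elliptic and self-adjoint, has trivial kernel, and depends smoothly on $t$. So $W_j$ is smooth on $\overline D$.

*The fields are holomorphic and commute.* Suppose $A$ is a holomorphic vector field on $D_t$, smooth on $\overline D_t$, with $A\rho=0$ on the boundary. Its complex orbits are entire curves in $D_t$. On each of them $\rho$ is bounded and subharmonic, hence constant. Since $\rho$ is strictly psh, $A=0$.

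This applies to $A=[W_j,W_k]$. It also applies to $A=\bar\partial_kW_j$, because on the boundary
$$0=\overline{W_k}(W_j\rho)=\theta_{j\bar k}+(\bar\partial_kW_j)\rho .$$
So the $W_j$ are commuting holomorphic fields tangent to $\partial D$. Their flows give $D\cong B\times D_0$, smoothly up to the boundary.

*The bundle.* We have $R(W_j\otimes u)=0$ for every $u$, and the Nakano form is semidefinite. So $R_{j\bar b}=0$ for all $b$ in product coordinates. Parallel transport in $E$ along $B$ is therefore independent of the path and commutes with $\bar\partial$. It is also unitary, so it identifies $(E,h)$ with a pull-back.

### Part (c)

As in (b), a minimising lift $\xi$ of $u$ is holomorphic and equals $V\otimes u$ on $\partial D_t$. Since $u\neq0$ on a dense open subset of $\partial D_t$, the field $V=\xi/u$ is CR on $\partial D_t$.

As $n\ge2$, the Kohn–Rossi theorem [KR] extends $V$ to a holomorphic section $W$ of $T^{1,0}X|_{D_t}$, smooth up to the boundary. (On a Stein neighbourhood of $\overline D_t$ this bundle is a direct summand of a trivial bundle, so the theorem for functions suffices.)

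Then $\xi=W\otimes u$. Since $E$ has rank one, the Levi form and the curvature form of $E$ both vanish on $W$. So $W\otimes v$ is a lift of zero energy for every $v$, and $\Theta=0$ at $t$.

Finally, (9) and the Cauchy–Schwarz inequality give
$$\partial_t\bar\partial_t\log K_t(w)\ge\Theta(k_w)/K_t(w)\ge0 .$$
So harmonicity forces $\Theta(k_w)=0$ for all $t$. Then $\Theta\equiv0$, and (b) applies. ∎

## 5. Proof of Theorem C

**Lemma 2.** *Inequality (1) holds for $D=U\times G$, where $G\subset\mathbb B$ is smoothly bounded and strongly pseudoconvex, and $\phi$ is psh and smooth up to the boundary.*

*Proof.* Use the Euclidean form $\omega$, and let $\xi$ be a minimising lift of $k_w$. By Theorem A, $\|\bar\partial\xi\|^2\le\Theta(k_w)$. By (6), $P^\perp\operatorname{div}\xi=0$, and by (9), $P\operatorname{div}\xi=0$. So $q\xi$ is a lift of $qk_w$ with
$$\operatorname{div}(q\xi)=(z^\nu-p^\nu)\xi^\lambda+(z^\lambda-p^\lambda)\xi^\nu .$$

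Since $(qk_w,k_p)_t=0$ for all $t$, formula (3) gives
$$(qk_w,\bar\partial_tk_p)=-\big((z^\nu-p^\nu)P^\perp\xi^\lambda+(z^\lambda-p^\lambda)P^\perp\xi^\nu,\ k_p\big).$$
The terms containing $P\xi^\lambda$ and $P\xi^\nu$ have dropped out because they are holomorphic and vanish at $p$.

Hörmander's estimate [H1] with weight $\phi+|z|^2$ gives $\|P^\perp f\|^2\le e\|\bar\partial f\|^2$. Also $|z-p|\le2$. Hence
$$|(qk_w,\bar\partial_tk_p)|^2\le16e\,\Theta(k_w)K_t(p).$$
Now use (9) and $16e<44$. ∎

**Lemma 3.** *Let $(D^N,\phi^N)$ and $(D,\phi)$ be rough families over $U$, all containing $U\times\{w,p\}$. Suppose that:*

- *each compact subset of $D$ lies in $D^N$ for large $N$, and $\phi^N$ decreases to $\phi$ on it;*
- *$K^N_t(w)\to K_t(w)$ and $K_t^N(p)\to K_t(p)$ for almost every $t$.*

*If Theorem C holds for each $(D^N,\phi^N)$ and all pairs of points from $\{w,p\}$, then the same is true for $(D,\phi)$.*

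*Proof.* The claim is local in $t$. After shrinking $U$, the sub-mean value inequality bounds $K^N_t(w)$ and $K^N_t(p)$ uniformly. For $y\in\{w,p\}$ put
$$a_y^N=k_y^Ne^{-\phi^N/2},\qquad b^N_y=(\bar\partial_tk^N_y)e^{-\phi^N/2},\qquad a_y=k_ye^{-\phi/2},$$
all extended by zero to $U\times\mathbb B$.

*Strong convergence of $a_y^N$.* Fix $t$ at which the kernels converge. By Montel's theorem and Fatou's lemma, every subsequence of $k_y^N(t,\cdot)$ has a locally uniform limit point $k$ on $D_t$, with $k(y)=K_t(y)$ and $\|k\|_t^2\le K_t(y)$. Then $\|k-k_y\|_t^2\le0$, so $k=k_y$.

Thus $a_y^N(t,\cdot)\to a_y(t,\cdot)$ almost everywhere on $D_t$, and the $L^2(\mathbb B)$ norms converge. This implies convergence in $L^2(\mathbb B)$. By dominated convergence, $a^N_y\to a_y$ in $L^2(U\times\mathbb B)$.

*Weak convergence of $b_y^N$.* Testing (1) against a cutoff function shows, after shrinking $U$ again, that $b^N_y$ is bounded in $L^2(U\times\mathbb B)$. Pass to a subsequence with weak limit $b_y$.

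On compact subsets of $D$, the functions $e^{\phi^N/2}$ converge boundedly to $e^{\phi/2}$. So on such sets $k_y^N\to k_y$ in $L^2$, and $\bar\partial_tk_y^N\to e^{\phi/2}b_y$ weakly. Hence $b_y=(\bar\partial_tk_y)e^{-\phi/2}$ on $D$. This proves the integrability assertion.

*The inequality.* Fix $\varepsilon>0$ and put
$$\gamma^N(t)=(K^N_t(p)+\varepsilon)^{-1/2}\int_{\mathbb B}q\,a_w^N\,\overline{b_p^N}.$$
This pairs a strongly convergent sequence with a weakly convergent one. Since $a_w=0$ off $D$, the functions $\gamma^N$ converge as distributions to
$$\gamma=(K_t(p)+\varepsilon)^{-1/2}(qk_w,\bar\partial_tk_p)_t .$$

For $0\le\chi\in C_c^\infty(U)$, inequality (1) for $D^N$ gives
$$\int_U K_t^N(w)\,\chi_{t\bar t}\ \ge\int_{U\times\mathbb B}\chi|b_w^N|^2+\frac1{44}\int_U\chi|\gamma^N|^2 .$$
Let $N\to\infty$, using lower semicontinuity of both terms on the right. Then let $\varepsilon\to0$. ∎

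*Proof of Theorem C.* We follow the approximation scheme of [B1]. We may assume that $U$ is a disc with $U\times\{w,p\}\Subset D$. Let $\psi$ be a smooth strictly psh exhaustion of $D$, and put $D^c=\{\psi<c\}$.

By the theorems of Sard and Fubini, there is a sequence of levels $c\to\infty$, each of which is a regular value of $\psi(t,\cdot)$ for almost every $t$. Choose mollifications $\phi^c$ that are smooth and psh near $\overline{D^{c+2}}$ and decrease to $\phi$.

*Step 1: the theorem holds for $(D^c,\phi^c)$ over $U$, for large $c$.* Fix $t_0\in U$. Take a regular value $c'\in(c,c+1)$ of $\psi(t_0,\cdot)$, and put $G=\{\psi(t_0,\cdot)<c'\}$. For $t$ in a small disc $U'$ about $t_0$,
$$\{\psi(t,\cdot)\le c\}\subset G\Subset D_t^{c+2}.$$
Let $\tau$ be smooth, convex and nondecreasing, vanishing exactly on $(-\infty,0]$. Lemma 2 applies to $U'\times G$ with the weights
$$\phi^c+N\tau(\psi-c),$$
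which equal $\phi^c$ on $D^c$. The kernels $K^N_t$ of these weights satisfy $K^N_t\le K^c_t$.

Suppose $c$ is a regular value of $\psi(t,\cdot)$. Then $D^c_t$ is smoothly bounded and strongly pseudoconvex, and its closure is holomorphically convex in $D_t$. By the density recalled in §4 and the Oka–Weil theorem, $\mathcal O(D_t)$ is dense in the Bergman space of $D^c_t$.

For $f\in\mathcal O(D_t)$, the $N$-th weighted norm on $G$ tends to the norm on $D_t^c$. By the extremal property of the kernel, $K^N_t\to K^c_t$. So Lemma 3 proves the theorem for $(D^c,\phi^c)$ over $U'$. Since the statement is local in $t$, it holds over $U$.

*Step 2: let $c\to\infty$.* For $y\in\{w,p\}$, the numbers $K^c_t(y)$ decrease to a limit $K^*\ge K_t(y)$. A normal limit $k$ of the functions $k_y^c$ has $k(y)=K^*$ and $\|k\|_t^2\le K^*$. This gives $K^*\le K_t(y)$. So the kernels converge, and Lemma 3 applies again. ∎

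## 6. Proof of Theorem D

We recover the trivialisation from the operators of multiplication by the coordinates. Lemma 4 and the moment argument in Step 3 below are standard techniques from the theory of subnormal operators. The new input is the remainder term in (1).

**Lemma 4.** *A bounded operator $S$ on $H_t$ that commutes with multiplication by $z^1,\dots,z^n$ is multiplication by a bounded holomorphic function. In particular, any two such operators commute.*

*Proof.* Choose $\alpha>1$ with $\alpha(n-1)<n$. Skoda's division theorem [S] states that if $f$ is holomorphic and
$$\int_{D_t}|f|^2|z-w|^{-2\alpha(n-1)-2}e^{-\phi_t}<\infty,$$
then $f=\sum(z^\lambda-w^\lambda)f_\lambda$, with $f_\lambda$ holomorphic and
$$\int_{D_t}|f_\lambda|^2|z-w|^{-2\alpha(n-1)}e^{-\phi_t}<\infty .$$
Since $D_t$ is bounded, $f_\lambda\in H_t$.

By Fubini's theorem, $|z-w|^{-2\alpha(n-1)}e^{-\phi_t}$ is integrable near $w$ for almost every $w$. For such $w$, Skoda's theorem applies to every $f\in H_t$ with $f(w)=0$, and so $(Sf)(w)=0$.

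Taking $f=v(w)u-u(w)v$ gives $v\,Su=u\,Sv$ almost everywhere, hence everywhere. Since $H_t$ has no common zero, $S$ is multiplication by a holomorphic function $\sigma$. Finally, $S^*k_w=\overline{\sigma(w)}k_w$ gives $|\sigma|\le\|S\|$. ∎

### Flatness implies the product structure

Write $(I_tc)(z)=c\cdot e(t,z)$, where the dot is the bilinear pairing on $\ell^2$. The map $e:D\to\ell^2$ has holomorphic components, and $|e|^2=K$ is positive and locally bounded. So $e$ is holomorphic and nowhere zero.

Put $T_\lambda(t)=I_t^{-1}z^\lambda I_t$. Multiplication by $z^\lambda$ preserves holomorphic sections. So $T_\lambda$ is a bounded holomorphic operator-valued function on $B$.

**Step 1. On each complex line in $B$, $[\dot T_\lambda(t),T_\nu(t)]=0$.** Here the dot denotes the derivative along the line.

Restricting to the line, we may assume $m=1$. We have $k_w=I_t\overline{e(t,w)}$ and $\bar\partial_tk_w=I_t\overline{\dot e(t,w)}$. Therefore
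$$\partial_t\bar\partial_tK_t(w)=|\dot e(t,w)|^2=\|\bar\partial_tk_w\|_t^2 .$$
By Theorem C, the function
$$(qk_w,\bar\partial_tk_p)_t=\big(q(T)\overline{e(t,w)}\big)\cdot\dot e(t,p)$$
vanishes almost everywhere. By continuity it vanishes for all $t$ and all $w,p\in D_t$. The vectors $\overline{e(t,w)}$, $w\in D_t$, span a dense subspace of $\ell^2$. So $(q(T)c)\cdot\dot e(t,p)=0$ for every $c\in\ell^2$.

On the other hand, $(q(T)c)\cdot e(t,p)=0$ identically in $t$, because $q(p)=0$. Differentiating this identity shows that $I_t\big(\tfrac d{dt}q(T)\big)c$ vanishes at $p$. Now
$$\tfrac d{dt}q(T)=[\dot T_\lambda,T_\nu]+(T_\nu-p^\nu)\dot T_\lambda+(T_\lambda-p^\lambda)\dot T_\nu .$$
The last two terms produce functions vanishing at $p$. So $I_t[\dot T_\lambda,T_\nu]c$ vanishes at every $p\in D_t$, which proves the step.

**Step 2. All the operators $T_\lambda(s)$, $s\in B$, commute.**

Work on a line. Let $\mathcal C_t$ be the commutant of $T_1(t),\dots,T_n(t)$. It is commutative by Lemma 4, and it contains $\dot T_\nu(t)$ by Step 1.

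Suppose the derivative $T_\lambda^{(l)}(t)$ lies in $\mathcal C_t$ for all $t$. Differentiating $[T_\lambda^{(l)},T_\nu]=0$ gives
$$[T_\lambda^{(l+1)},T_\nu]=-[T_\lambda^{(l)},\dot T_\nu]=0 .$$
By induction, all derivatives of $T_\lambda$ at $t$ lie in $\mathcal C_t$. By analyticity, $[T_\lambda(s),T_\nu(t)]=0$ for all $s$ on the line. Any two points of $B$ lie on a line.

**Step 3. Transition maps.**

By Step 2 and Lemma 4, the operator $I_tT_\lambda(s)I_t^{-1}$ is multiplication by a bounded holomorphic function $\Psi^\lambda_{st}$ on $D_t$. Locally,
$$\Psi^\lambda_{st}(z)=\frac{(T_\lambda(s)c)\cdot e(t,z)}{c\cdot e(t,z)}$$
for suitable $c$. So $\Psi_{st}(z)\in\mathbb C^n$ is jointly holomorphic in $(s,t,z)\in B\times D$, and $\Psi_{tt}=\mathrm{id}$.

For $c,d\in\ell^2$, let $\mu_t^{c,d}$ be the finite measure $I_tc\,\overline{I_td}\,e^{-\phi_t}dV$ on $D_t$. Fix $r,s,t\in B$. For holomorphic polynomials $f_1,f_2$ in $2n$ variables, compute the inner product
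$$\big(f_1(T(s),T(r))c,\ f_2(T(s),T(r))d\big)$$
once in $H_t$ and once in $H_s$. By the Stone–Weierstrass theorem, the equality of the two results gives
$$(\Psi_{st},\Psi_{rt})_*\mu_t^{c,d}=(\mathrm{id},\Psi_{rs})_*\mu_s^{c,d}. \tag{11}$$

The right side is carried by the graph of $\Psi_{rs}$ over $D_s$. Let $c=d$ run through a basis. It follows that the open set
$$G_{st}=\Psi_{st}^{-1}(D_s)$$
has full measure in $D_t$, and that
$$\Psi_{rt}=\Psi_{rs}\circ\Psi_{st}\quad\text{on }G_{st}. \tag{12}$$
Equation (12) holds almost everywhere by (11), and then everywhere by continuity. Taking $r=t$ shows that $\Psi_{st}:G_{st}\to G_{ts}$ is biholomorphic, with inverse $\Psi_{ts}$.

Let $J_{st}$ be its Jacobian determinant. Project (11) to the first factor and change variables. For almost every $z\in G_{st}$, with $y=\Psi_{st}(z)$, we get
$$e(t,z)\otimes\overline{e(t,z)}\;e^{-\phi_t(z)}=e(s,y)\otimes\overline{e(s,y)}\;|J_{st}(z)|^2e^{-\phi_s(y)} .$$
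So the nonzero vectors $e(t,z)$ and $e(s,y)$ are proportional, almost everywhere and hence everywhere. Thus there is a nowhere zero function $g_{st}$ on $G_{st}$ with
$$e(t,z)=g_{st}(z)J_{st}(z)\,e(s,\Psi_{st}(z)),\qquad \phi_t=\phi_s\circ\Psi_{st}+\log|g_{st}|^2. \tag{13}$$
The second identity holds everywhere because psh functions that agree almost everywhere are equal. The first identity shows that $g_{st}(z)$ is jointly holomorphic, and that $g_{rt}=g_{st}\,(g_{rs}\circ\Psi_{st})$ where defined.

**Step 4. Gluing.**

By (12), we may glue the open sets $D_t$, $t\in B$, along the maps $\Psi_{st}:G_{st}\to G_{ts}$. Call the resulting space $\Omega$. The functions $[t,z]\mapsto\Psi_{rt}(z)$, for $r\in B$, are well defined and continuous on $\Omega$, and they separate points. So $\Omega$ is Hausdorff.

The quotient map $\Phi:D\to\Omega$ is holomorphic. Indeed, near a point $(s,y)$ it is given in the chart $D_s$ by $(t,z)\mapsto\Psi_{st}(z)$. Since $\Phi$ is onto, $\Omega$ is $\sigma$-compact. The map $(\pi,\Phi):D\to B\times\Omega$ is an injective holomorphic map between manifolds of the same dimension, so it is an open embedding.

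The set $\Omega\setminus D_t$ meets each chart $D_s$ in the null set $D_s\setminus G_{ts}$. So it has measure zero.

The cocycle $g_{st}$ defines a line bundle $L$ on $\Omega$. By (13), the weights $\phi_t$ define a metric on $L$. At the point $(t,z)\in D$, take the frame of $L$ belonging to the chart $D_t$. This gives a frame of $\Phi^*L$ with squared norm $e^{-\phi}$. It is holomorphic because $g_{st}(z)$ is holomorphic in $(t,z)$.

Finally, by (13), for each $c\in\ell^2$ the forms $(I_tc)\,dz$ glue to a holomorphic section of $K_\Omega\otimes L$. So every element of every $H_t$ extends to $\Omega$. This proves statement 2.

### The product structure implies flatness

Let $\mathcal A$ be the Bergman space of $K_\Omega\otimes L$. By hypothesis, restriction gives unitary maps $\mathcal A\to H_t$. These send holomorphic $\mathcal A$-valued maps to holomorphic sections.

Conversely, a holomorphic section defines a locally bounded map $t\mapsto f_t\in\mathcal A$. Fix $t_0$ and a component $\Omega'$ of $\Omega$. Choose a nonempty open set $G\subset\Omega'$ and a neighbourhood $U$ of $t_0$ with $U\times G\subset D$.

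The evaluations at points of $G$ span a dense subspace of the dual of the Bergman space of $\Omega'$. Applied to $f_t$, each of them gives a holomorphic function of $t\in U$. By local boundedness, $t\mapsto f_t|_{\Omega'}$ is holomorphic. This holds for every $t_0$ and every component, so $t\mapsto f_t$ is holomorphic, again by local boundedness. Hence $H$ is flat. ∎

## References

[B1] B. Berndtsson, *Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains*, Ann. Inst. Fourier 56 (2006).

[B2] B. Berndtsson, *Curvature of vector bundles associated to holomorphic fibrations*, Ann. of Math. 169 (2009).

[B3] B. Berndtsson, *Strict and non strict positivity of direct image bundles*, Math. Z. 269 (2011).

[Ca] D. Catlin, *Boundary behavior of holomorphic functions on pseudoconvex domains*, J. Differential Geom. 15 (1980).

[Ch] M. Christ, *Global $C^\infty$ irregularity of the $\bar\partial$-Neumann problem for worm domains*, J. Amer. Math. Soc. 9 (1996).

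[FK] G. B. Folland and J. J. Kohn, *The Neumann Problem for the Cauchy–Riemann Complex*, Princeton, 1972.

[Ha] R. S. Hamilton, *Deformation of complex structures on manifolds with boundary. II*, J. Differential Geom. 14 (1979).

[H1] L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965).

[H2] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[KR] J. J. Kohn and H. Rossi, *On the extension of holomorphic functions from the boundary of a complex manifold*, Ann. of Math. 81 (1965).

[KT] T. Koike and M. Takakura, *Rigidity of pseudoconvex neighborhoods and Ohsawa–Takegoshi extension*, arXiv:2610.29082.

[LY] K. Liu and X. Yang, *Curvatures of direct image sheaves of vector bundles and applications I*, arXiv:1303.2701.

[MY] F. Maitani and H. Yamaguchi, *Variation of Bergman metrics on Riemann surfaces*, Math. Ann. 330 (2004).

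[Q] X. Qin, *Curvature formulas and curvature strict positivity of direct image bundles*, arXiv:2403.19152.

[S] H. Skoda, *Application des techniques $L^2$ à la théorie des idéaux d'une algèbre de fonctions holomorphes avec poids*, Ann. Sci. École Norm. Sup. 5 (1972).

[U] P. Upadrashta, *Direct images and Hilbert fields*, arXiv:2302.04826.

[V] D. Varolin, *Berndtsson–Lempert–Szőke fields associated to proper holomorphic families of vector bundles*, Adv. Math. 446 (2024).

[W] X. Wang, *A curvature formula associated to a family of pseudoconvex domains*, Ann. Inst. Fourier 67 (2017), 269–313; arXiv:1508.00242.

[XY] W. Xu and H. Yang, *On the converse of Prékopa's theorem and Berndtsson's theorem*, arXiv:2501.11456.
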